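\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\Ser}{Ser}
\DeclareMathOperator*{\Par}{Par}
\newcommand{\paths}{\mathcal{P}}
\newcommand{\cuts}{\mathcal{C}}
\newcommand{\RF}{\textsc{Max RF}}
\newcommand{\SRF}{\textsc{Max SRF}}
\newcommand{\kRF}{\textsc{Max $k$-RF}}
\newcommand{\kSRF}{\textsc{Max $k$-SRF}}
\newcommand{\RC}{\textsc{Min R-Cut}}
\newcommand{\Ks}{K_{\mathrm{strict}}}

\title{The approximability of reroutable flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A path flow is \emph{reroutable} if, whenever an arc fails, the interrupted flow can be sent on to the sink without disturbing the remaining flow. Matuschke, McCormick, and Oriolo gave a $2$-approximation algorithm for the maximum reroutable flow problem. They also showed that the problem is polynomially solvable for unit capacities and NP-hard for capacities in $\{1,2\}$. We prove that the factor $2$ is optimal unless $\mathrm{P}=\mathrm{NP}$, already for capacities in $\{1,2\}$.

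More generally, we determine the exact approximation threshold for every fixed number $k$ of failing arcs and every bound $U$ on the ratio of the capacities, both for reroutable and for strictly reroutable flows. For reroutable flows the threshold is $\min\{U,2\}$ for one failure, $k+1$ for general capacities, and $k-\sqrt{2k}+O(1)$ for unit capacities. For strictly reroutable flows it is $1+(k-1)\min\{U,2\}/2$. Each threshold is attained by a linear program, and every smaller factor is NP-hard to achieve. We also show that the known $2$-approximation for minimum R-cuts is optimal, even for unit capacities.
\end{abstract}

\section{Introduction}

When a link of a network breaks down, the operator would like to repair the routing locally: traffic that runs into the broken link takes a detour, and all other traffic stays where it is. Matuschke, McCormick, and Oriolo~\cite{MMO} captured this requirement by the notion of a reroutable flow and asked how much flow can be sent subject to it. They showed that half of the optimum can be found efficiently and that finding the optimum is NP-hard. This leaves room for anything between an approximation scheme and a threshold at~$2$. For several simultaneous failures they proved NP-hardness, but gave no approximation algorithm. We close these gaps, after recalling the model.

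\paragraph{Network flows}
A network consists of a digraph $D=(V,A)$, distinct nodes $s,t\in V$, and positive rational capacities $u(a)$ for $a\in A$. Its \emph{capacity ratio} is $\max_a u(a)/\min_a u(a)$. If this ratio is at most $U$, we scale so that $1\le u(a)\le U$ for all $a$. We write $\paths$ for the set of simple $s$-$t$-paths. A \emph{flow} is a vector $x\in\mathbb{R}_+^{\paths}$ whose \emph{arc vector}, given by $x(a):=\sum_{P\ni a}x(P)$, is bounded by $u$. Its value is $\val(x):=\sum_P x(P)$. For a vector $y$ indexed by arcs and $B\subseteq A$, we write $y(B):=\sum_{a\in B}y(a)$. For a flow $x$ and a path $P$, however, $x(P)$ always denotes the flow on $P$.

\paragraph{Reroutable flows}
Suppose that the arcs of $S\subseteq A$ fail. Each path is then interrupted at its first arc in $S$, so the amount of flow that arrives at an arc $a$ is
\[
 x^S(a):=\sum\,\{x(P) : a\in P \text{ and no arc of $S$ precedes $a$ on $P$}\}.
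\]
A \emph{rerouting} of $x$ for $S$ sends $x^S(\bar a)$ units from $\tail(\bar a)$ to $t$ in $(V,A\setminus S)$, simultaneously for all $\bar a\in S$, and puts a total of at most $u(a)-x^S(a)$ units on each arc $a\notin S$. The flow $x$ is \emph{$k$-reroutable} if it has a rerouting for every $S$ with $|S|\le k$. The problem \kRF{} asks for such a flow of maximum value.

\paragraph{Strictly reroutable flows}
A rerouting is \emph{strict} if it puts at most $u(a)-x(a)$ units on each arc $a\notin S$. Thus it may not use the capacity released by interrupted paths. \emph{Strictly $k$-reroutable} flows and the problem \kSRF{} are defined accordingly. These are the definitions of \cite[Section~5.3]{MMO}. For $k=1$ we obtain the basic problems \RF{} and \SRF{} of that paper.

\subsection{Our results}

For an integer $k\ge1$ and $U\ge1$, define
\begin{align*}
 \rho(k,U)&:=\max_{0\le\tau\le1}\Big(\tau+\sum_{i=1}^k\min\{\tau,\ i(U-\tau)\}\Big),\\
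 \sigma(k,U)&:=1+\frac{k-1}{2}\min\{U,2\}.
\end{align*}
Our main result is that these numbers are the approximation thresholds of \kRF{} and \kSRF{}, respectively. It has an algorithmic part and a hardness part.

\paragraph{Approximation algorithms (Sections~\ref{sec:lp} and~\ref{sec:uniform})}
For each problem we solve a linear program in arc variables that does not depend on $U$.

\begin{theorem}\label{thm:alg}
For every fixed $k\ge1$ there are polynomial-time algorithms for \kRF{} and \kSRF{} whose approximation factors on networks of capacity ratio at most $U$ are $\rho(k,U)$ and $\sigma(k,U)$, respectively.
\end{theorem}

The delicate case is \kRF{} with $U<2$. There we do not simply scale down an optimal flow. We show that it suffices to count, on each path, the arcs that are left-to-right maxima in a linear order of $A$. The algorithms enumerate the failure sets, so their running time contains a factor $|A|^{O(k)}$. We make no claim for $k$ as part of the input.

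\paragraph{Matching hardness (Sections~\ref{sec:network} and~\ref{sec:flowhard})}
None of these factors can be improved, and two capacity values suffice to show it.

\begin{theorem}\label{thm:hard}
Fix $k\ge1$ and a rational $U\ge1$. On networks with all capacities in $\{1,U\}$, it is NP-hard to approximate \kRF{} within any constant $\alpha\in[1,\rho(k,U))$, and to approximate \kSRF{} within any constant $\alpha\in[1,\sigma(k,U))$.
\end{theorem}

\begin{corollary}
It is NP-hard to approximate \RF{} within any constant factor smaller than $2$, even if all capacities are in $\{1,2\}$.
\end{corollary}

The following table lists some values of the thresholds.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
 & k=1 & U\ge2 & U=1,\,k=2 & U=1,\,k=3 & U=1\\ \hline
 \rho & \min\{U,2\} & k+1 & 5/3 & 7/3 & k-\sqrt{2k}+O(1)\\
 \sigma & 1 & k & 3/2 & 2 & (k+1)/2
\end{array}
\]
For $U=1$, the maximum defining $\rho$ is attained at one of the breakpoints $\tau=1-1/n$ with $n\in\{2,\dots,k+1\}$, where the value is $k+\frac52-\frac n2-\frac{k+2}{n}$. The thresholds equal $1$ exactly in the two cases solved in~\cite{MMO}, namely \SRF{} and \RF{} with unit capacities.

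\paragraph{Minimum R-cuts (Section~\ref{sec:rcut})}
R-cuts were introduced in~\cite{MMO} as combinatorial upper bounds for \RF, together with a $2$-approximation for the problem \RC{} of finding one of minimum capacity. The series-parallel dual of our construction shows that this factor is optimal too.

\begin{theorem}\label{thm:rcut}
It is NP-hard to approximate \RC{} within any constant factor smaller than $2$, even if $u\equiv1$.
\end{theorem}

\subsection{Related work}

To our knowledge, the bounds of~\cite{MMO} quoted above are the best previously known for these problems. The NP-hardness proofs there reduce from the problem of finding a path that avoids forbidden pairs. We borrow two of their devices. One is the backup link, which can carry only rerouted flow. The other is to join the tails of a few arcs by backup links, so that these arcs form a cut and it pays to send the same paths through all of them. The unit capacity case of \RF{} is solved in~\cite{MMO} by uncrossing paths. Section~\ref{sec:uniform} replaces uncrossing by a separation argument that works for all $k$ and $U$.

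Other robust flow models allow flow to be lost and maximize what survives; see Aneja et al.~\cite{ACN}, Bertsimas et al.~\cite{BNS}, Disser and Matuschke~\cite{DM}, and Biefel et al.~\cite{BKLW}. We do not use results on those models.

Our reductions start from a multi-prover system of the kind designed by Feige~\cite{Feige}. We need the honest answers to have a known distribution. The use of such zero-knowledge properties for inapproximability goes back to Feige and Kilian~\cite{FK}. Feige, Halld\'orsson, Kortsarz, and Srinivasan~\cite{FHKS} combined them with multi-prover systems, and Lemma~\ref{lem:provers} is a simple variant of their construction. Encoding the provers' answers by series and parallel compositions is familiar from label cut and label path problems; see, e.g., Zhang et al.~\cite{ZCTZ}.

\section{LP formulations and approximation}\label{sec:lp}

In this section we describe the two algorithms. We then prove Theorem~\ref{thm:alg} for \kSRF, and for \kRF{} with $U\ge2$.

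\subsection{Cut conditions}

For $W\subseteq V\setminus\{t\}$, let $\delta^+(W)$ be the set of arcs leaving $W$, and let $\cuts$ be the family of all these cuts. For $S\subseteq A$, let $S_W$ be the set of arcs of $S$ with tail in $W$. By the max flow/min cut theorem, a flow $x$ has a rerouting for $S$ if and only if
\begin{equation}\label{eq:cut}
 x^S(S_W)+x^S(C\setminus S)\le u(C\setminus S)
\end{equation}
for all $W\subseteq V\setminus\{t\}$, where $C=\delta^+(W)$. The condition for a strict rerouting is
\begin{equation}\label{eq:cutstrict}
 x^S(S_W)+x(C\setminus S)\le u(C\setminus S).
\end{equation}
In particular, every $k$-reroutable flow satisfies
\begin{equation}\label{eq:nec}
 x^S(C)\le u(C\setminus S)\qquad\text{for all } C\in\cuts,\ S\subseteq C,\ |S|\le k.
\end{equation}
Note also that $x^S(S)$ is the total flow on paths meeting $S$. Hence
\begin{equation}\label{eq:hit}
 x(a)\le x^S(S)\qquad\text{for all } a\in S.
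\end{equation}

\subsection{Two linear programs}

Let $K$ be the set of all $y\in\mathbb{R}^A$ with $0\le y\le u$ and
\[
 y(C)\le u(C\setminus S)\qquad\text{for all } C\in\cuts,\ S\subseteq C,\ |S|\le k.
\]
Let $\Ks$ be the set of all $y\in\mathbb{R}^A$ with $0\le y\le u$ and
\[
 y(S)+y(\delta^+(W)\setminus S)\le u(\delta^+(W)\setminus S)
\]
for all $W\subseteq V\setminus\{t\}$ and all sets $S$ of at most $k$ arcs with tails in $W$. Both polytopes are \emph{down-closed}: with $y$ they contain every $y'$ such that $0\le y'\le y$.

\begin{lemma}\label{lem:lp}
A flow with arc vector in $K$ is $k$-reroutable, and a flow with arc vector in $\Ks$ is strictly $k$-reroutable. For fixed $k$, a flow of maximum value subject to either condition can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $x$ be a flow, let $|S|\le k$, and let $C=\delta^+(W)$ with $t\notin W$. We claim that the left-hand side of~\eqref{eq:cut} is at most $x(C)$. A path $P$ that avoids $S$ is counted $|P\cap C|$ times. If $P$ first meets $S$ in $\bar a$, it is counted once for each arc of $C$ before $\bar a$, and once more if $\tail(\bar a)\in W$. In the latter case $P$ still has to leave $W$, at $\bar a$ or later. So $P$ is counted at most $|P\cap C|$ times, which proves the claim. If the arc vector lies in $K$, the constraint for $C$ and $S\cap C$ now gives~\eqref{eq:cut}. If it lies in $\Ks$, the constraint for $W$ and $S_W$ gives~\eqref{eq:cutstrict}, because $C\setminus S=C\setminus S_W$.

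To separate a vector $y$ with $0\le y\le u$, enumerate the nonempty sets $S$ of at most $k$ arcs. The constraints of $K$ for $S$ say that $(u-y)(\delta^+(W))\ge u(S)$ whenever $W$ contains all tails of $S$, no head of $S$, and not $t$. The constraints of $\Ks$ say that $(u-y)(\delta^+(W)\setminus S)\ge y(S)$ whenever $W$ contains all tails of $S$ and not $t$. Either condition is checked by one minimum cut computation. By the equivalence of separation and optimization~\cite{GLS}, we can find an arc flow of maximum value in either polytope. We decompose it and discard the cycles, which is allowed because the polytopes are down-closed.
\end{proof}

Our algorithms return the flows of Lemma~\ref{lem:lp}. For \SRF{} this is the LP approach of~\cite{MMO}, written in terms of cuts.

\subsection{Bounds by scaling}

\begin{lemma}\label{lem:general}
If $x$ is $k$-reroutable, then the arc vector of $x/(k+1)$ lies in $K$.
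\end{lemma}

\begin{proof}
Let $C\in\cuts$ and $S\subseteq C$ with $|S|\le k$. By~\eqref{eq:hit} and~\eqref{eq:nec}, each $a\in S$ satisfies $x(a)\le u(C\setminus S)$. Together with $x(C\setminus S)\le u(C\setminus S)$, this gives $x(C)\le(k+1)\,u(C\setminus S)$.
\end{proof}

\begin{lemma}\label{lem:strict}
If $1\le u\le U$ and $x$ is strictly $k$-reroutable, then the arc vector of $x/\sigma(k,U)$ lies in $\Ks$.
\end{lemma}

\begin{proof}
Let $C=\delta^+(W)$ with $t\notin W$, and let $S$ be a nonempty set of at most $k$ arcs with tails in $W$. Put $\gamma:=u(C\setminus S)$, and let $a^*$ be an arc of $S$ with maximum flow. By~\eqref{eq:cutstrict} and~\eqref{eq:hit},
\begin{equation}\label{eq:star}
 x(a^*)+x(C\setminus S')\le u(C\setminus S')
\end{equation}
for every set $S'\ni a^*$ of at most $k$ arcs with tails in $W$.

Let $a\in S\setminus\{a^*\}$. Taking $S'=S$ gives $x(a)\le x(a^*)\le\gamma$. We show that also $x(a)\le U\gamma/2$. This is clear if $C\setminus S=\emptyset$, since then $\gamma=0$. If $|C\setminus S|\ge2$, it follows from $\gamma\ge2$ and $x(a)\le U$. Finally, let $C\setminus S=\{b\}$ and take $S':=(S\setminus\{a\})\cup\{b\}$. Then $C\setminus S'\subseteq\{a\}$, so~\eqref{eq:star} gives either $x(a^*)=0$ or $x(a^*)+x(a)\le U$. In both cases $x(a)\le U/2\le U\gamma/2$.

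Adding these bounds to~\eqref{eq:star} for $S'=S$, we obtain
\[
 x(S)+x(C\setminus S)\le\gamma+(k-1)\min\{1,U/2\}\,\gamma=\sigma(k,U)\,\gamma.\qedhere
\]
\end{proof}

Since $\rho(k,U)=k+1$ for $U\ge2$, Lemmas~\ref{lem:lp}--\ref{lem:strict} prove Theorem~\ref{thm:alg} except for \kRF{} with $U<2$.

\section{Nearly uniform capacities}\label{sec:uniform}

For $U<2$ we need to improve on Lemma~\ref{lem:general}. The obstacle is that different paths may visit the arcs of a cut in different orders. We first show that it is enough to count those visits that agree with one common order.

\paragraph{Records}
Let $<$ be a linear order on $A$. An arc $a$ of a path $P$ is a \emph{record} of $P$ if $b<a$ for every arc $b$ that precedes $a$ on $P$. The \emph{record vector} $x^<\in\mathbb{R}_+^A$ of a flow $x$ is given by
\[
 x^<(a):=\sum\,\{x(P) : a\text{ is a record of }P\}.
\]
A record vector usually violates flow conservation. Nevertheless, upper bounds that hold for all record vectors can be met by a flow of full value.

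\begin{lemma}\label{lem:records}
Let $x$ be a flow such that $x^<\in K$ for every linear order $<$ on $A$. Then there is a flow of value $\val(x)$ with arc vector in $K$.
\end{lemma}

\begin{proof}
We may assume $\val(x)>0$. Let $\chi^P$ be the incidence vector of $P$, and let
\[
 F:=\val(x)\cdot\operatorname{conv}\{\chi^P:P\in\paths\}+\mathbb{R}_+^A.
\]
As $K$ is down-closed, it suffices to show that $K\cap F\ne\emptyset$. Otherwise there is $\ell\in\mathbb{R}^A$ with $\ell^\top y<\ell^\top f$ for all $y\in K$ and $f\in F$. Since $F$ is closed under adding nonnegative vectors, $\ell\ge0$. Let $d(v)\in[0,\infty]$ be the distance from $s$ to $v$ with respect to $\ell$. Then
\begin{equation}\label{eq:sep}
 \ell^\top y<\val(x)\,d(t)\qquad\text{for all }y\in K.
\end{equation}

Let $<$ order the arcs by nondecreasing $d(\head(a))$, with ties broken arbitrarily. Consider $P\in\paths$ with nodes $s=v_0,\dots,v_n=t$ and arcs $a_1,\dots,a_n$, and put $M_j:=\max\{d(v_0),\dots,d(v_j)\}$. If $M_j>M_{j-1}$, then $a_j$ is a record of $P$ and
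\[
 M_j-M_{j-1}\le d(v_j)-d(v_{j-1})\le\ell(a_j).
\]
So the records of $P$ have total length at least $M_n-M_0\ge d(t)$. Summing over all paths gives $\ell^\top x^<\ge\val(x)\,d(t)$, which contradicts~\eqref{eq:sep}.
\end{proof}

We now bound the record vectors of a reroutable flow. The formula for $\rho$ comes from the cuts with exactly $k+1$ arcs.

\begin{lemma}\label{lem:rho}
Let $1\le u\le U\le2$ and let $x$ be $k$-reroutable. Then $x^</\rho(k,U)\in K$ for every linear order $<$ on $A$.
\end{lemma}

\begin{proof}
Write $\rho:=\rho(k,U)$. The choice $\tau=U/2$ shows that $\rho\ge(k+1)U/2\ge1$, so $x^</\rho\le u$. Let $C\in\cuts$ and $S\subseteq C$ with $|S|\le k$, and put $\gamma:=u(C\setminus S)$. We have to show $x^<(C)\le\rho\gamma$, and we may assume $|S|=\min\{k,|C|\}$.

\emph{Case 1: $|C|\le k$.} Here $S=C$, and~\eqref{eq:nec} and~\eqref{eq:hit} give $x(C)=0$.

\emph{Case 2: $|C|\ge k+2$.} Let $b$ be the largest arc of $C$ in the order $<$. An arc of $C$ that comes after $b$ on a path is not a record of that path. So~\eqref{eq:nec}, applied to the failure of $b$ alone, yields
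\[
 x^<(C)\le x^{\{b\}}(C)\le u(C)-u(b)\le\gamma+kU-1.
\]
As $\gamma\ge2$, the right-hand side is at most $\gamma(kU+1)/2\le\gamma(k+1)U/2\le\rho\gamma$.

\emph{Case 3: $|C|=k+1$.} Let $c_1<\dots<c_{k+1}$ be the arcs of $C$. Let $f_i$ be the flow on paths $P$ with $P\cap C=\{c_i\}$. Let $p_i$ be the flow on paths that contain at least two arcs of $C$, the first of which is $c_i$. Then $H:=\sum_i(f_i+p_i)$ is the total flow on paths meeting $C$.

Consider the failure of $S_i:=C\setminus\{c_i\}$. The paths defining $p_i$ are counted twice in $x^{S_i}(C)$, and all other paths meeting $C$ are counted once. Thus~\eqref{eq:nec} reads
\[
 H+p_i\le u(c_i)\qquad(i=1,\dots,k+1).
\]
It follows that $p_i\le U-H$ for all $i$. It also follows that $H\le\gamma$, since $\gamma$ is the capacity of one of the $c_i$.

If $c_i$ is a record of $P$, then the first arc of $C$ on $P$ is some $c_j$ with $j\le i$. Hence $x^<(c_i)\le f_i+\sum_{j\le i}p_j$, and summing over $i$ gives
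\[
 x^<(C)\le H+\sum_{i=1}^k\sum_{j\le i}p_j\le H+\sum_{i=1}^k\min\{H,\ i(U-H)\}.
\]
Put $\tau:=H/\gamma\in[0,1]$. Since $\gamma\ge1$, we have $U-H\le\gamma(U-\tau)$. The last expression is therefore at most $\rho\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Only \kRF{} with $U<2$ remains. Let $x$ be an optimal flow. By Lemma~\ref{lem:rho}, we can apply Lemma~\ref{lem:records} to $x/\rho(k,U)$. So the flow computed in Lemma~\ref{lem:lp} has value at least $\val(x)/\rho(k,U)$.
\end{proof}

\begin{remark}
For $k=1$ and $u\equiv1$, the constraints of $K$ are $y(C)\le|C|-1$ for nonempty $C\in\cuts$, and these characterize strictly reroutable flows~\cite[Section~3]{MMO}. As $\rho(1,1)=1$, we recover the result of~\cite{MMO} that \RF{} and \SRF{} have the same optimal value in unit capacity networks.
\end{remark}

\section{Hardness results}\label{sec:hardness}

We now prove Theorems~\ref{thm:hard} and~\ref{thm:rcut}. Throughout, $m:=k+1$. Our networks contain many groups of $m$ arcs, and the paths meeting any one group can carry only one unit of flow in total. A large flow therefore needs paths that use several arcs of the same group. A multi-prover system makes it hard to decide whether such paths exist.

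\paragraph{A multi-prover system}
We use two known theorems.
\begin{itemize}
\item Petrank~\cite{Petrank}: For some $\eta>0$ it is NP-hard to distinguish $3$-colorable graphs from graphs in which every assignment of three colors leaves at least an $\eta$ fraction of the edges monochromatic.
\item Raz~\cite{Raz}: For all $\eta',\varepsilon'>0$ and every bound on the number of answers, there is an $r$ such that the $r$-fold parallel repetition of any two-prover one-round game of value at most $1-\eta'$ has value at most $\varepsilon'$.
\end{itemize}

Let $G$ be a graph with at least one edge and let $r$ be a constant. A \emph{coordinate} is a triple $(i,j,h)$ with $1\le i<j\le m$ and $1\le h\le r$. A \emph{test} $q$ assigns to each coordinate an ordered pair $(v,w)$ of adjacent vertices of $G$. An \emph{outcome} $\omega$ assigns to each coordinate an ordered pair of distinct colors from $\{1,2,3\}$. Let $Q$ and $\Omega$ be the sets of tests and outcomes. The size of $Q$ is polynomial and that of $\Omega$ is constant.

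The \emph{question} $q_i$ of test $q$ to prover $i$ lists the edge $\{v,w\}$ for each coordinate of the form $(i,j,h)$, and the vertex $v$ for each coordinate of the form $(j,i,h)$. An \emph{answer} to a question colors the listed vertices, separately in each coordinate, such that the two ends of a listed edge get distinct colors. An outcome $\omega$ colors the pair $(v,w)$ in each coordinate of $q$, and so induces an answer $\pi_i(q,\omega)$ to $q_i$. For fixed $q$, every answer to $q_i$ is induced by some outcome.

A \emph{selection} is a tuple of maps $\omega_1,\dots,\omega_m\colon Q\to\Omega$ such that, for each $i$, the answer $\pi_i(q,\omega_i(q))$ depends only on the question $q_i$.

\begin{lemma}\label{lem:provers}
For all $m\ge2$ and $\varepsilon\in(0,1)$ there is an $r$ such that it is NP-hard to distinguish the following two cases.
\begin{description}
\item[Yes:] There is a random map $\omega^*\colon Q\to\Omega$ such that $(\omega^*,\dots,\omega^*)$ is always a selection and $\omega^*(q)$ is uniformly distributed on $\Omega$ for each $q\in Q$.
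\item[No:] In every selection, the outcomes $\omega_1(q),\dots,\omega_m(q)$ are pairwise distinct for at least $(1-\varepsilon)|Q|$ tests $q$.
\end{description}
\end{lemma}

\begin{proof}
Suppose that $G$ has a proper $3$-coloring. Choose an independent uniform permutation of the colors for each coordinate. In each coordinate, let $\omega^*(q)$ consist of the permuted colors of $v$ and $w$. This map has both properties of the Yes case.

Now suppose that every coloring leaves at least an $\eta$ fraction of the edges monochromatic. Consider the following game, in which an ordered pair $(v,w)$ of adjacent vertices is chosen uniformly. One prover sees $\{v,w\}$ and gives its ends distinct colors. The other sees $v$ and colors it. They win if they agree on $v$. A strategy of the second prover is a coloring of $G$, and for each monochromatic edge at least one orientation loses. So the game has value at most $1-\eta/2$. Choose $r$ such that its $r$-fold repetition has value at most $\varepsilon/m^2$.

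Consider a selection and $i<j$. Fix the test on all coordinates other than $(i,j,1),\dots,(i,j,r)$. Then $q_i$ is determined by the $r$ edges in these coordinates and $q_j$ by the $r$ vertices. The selection thus defines strategies for the repeated game, and they win whenever $\omega_i(q)=\omega_j(q)$. Hence this equality holds for at most an $\varepsilon/m^2$ fraction of the tests. A union bound over $i<j$ gives the No case.
\end{proof}

\subsection{The network}\label{sec:network}

The construction has as parameters rational \emph{loads} $0<z_1\le\dots\le z_m\le1$ and capacities $u_1,\dots,u_m\in\{1,U\}$, at least one of which equals $1$. Write $z_i=n_i/n$ with positive integers $n,n_1,\dots,n_m$, and let $N$ be a common multiple of $n_1,\dots,n_m$. Put $\Delta:=|\Omega|N/n$. All of these numbers are constants.

\paragraph{Groups and segments}
For each $(q,\omega,g)\in Q\times\Omega\times\mathbb{Z}_N$ we create a \emph{group} of $m$ \emph{marked} arcs $a_1(q,\omega,g),\dots,a_m(q,\omega,g)$ with capacities $u_1,\dots,u_m$. The \emph{segment} $L_i(q,\omega,g)$ is a path of length two, consisting of an arc of capacity $1$ followed by $a_i(q,\omega,g)$. We call its middle node \emph{exposed}.

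Write $\Ser$ and $\Par$ for the series and parallel composition of two-terminal digraphs. We define \emph{blocks}
\[
 B_i(q,\omega):=\Ser_{c=0}^{n_i-1}\ \ \Par_{\substack{g\in\mathbb{Z}_N\\ g\equiv c\ (\mathrm{mod}\ n_i)}}L_i(q,\omega,g)
\]
and a digraph with terminals $s$ and $t$,
\begin{equation}\label{eq:D0}
 D_0:=\Ser_{i=1}^m\ \ \Ser_{\varphi}\ \ \Par_{\beta}\ \ \Ser_{q\,:\,q_i=\varphi}\ \ \Par_{\omega\,:\,\pi_i(q,\omega)=\beta}B_i(q,\omega).
\end{equation}
Here $\varphi$ ranges over $\{q_i:q\in Q\}$ and $\beta$ over the answers to $\varphi$. The outermost composition is in the order $i=1,\dots,m$, and the other orders are arbitrary. Every segment occurs exactly once in $D_0$.

An $s$-$t$-path in $D_0$ chooses an answer to each question and then, for each test asking that question, an outcome inducing that answer. Such a path is therefore the same as a selection $(\omega_1,\dots,\omega_m)$ together with a path through each block $B_i(q,\omega_i(q))$. A path through such a block uses $n_i$ marked arcs, with one index $g$ from each residue class modulo $n_i$.

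\paragraph{Backup links}
As in~\cite{MMO}, a \emph{backup link} is a path of length two whose middle node has no other incident arcs. We give both arcs capacity $1$. A reroutable flow does not use a backup link, since there is no detour if the second arc fails. A \emph{bundle} from $v$ to $w$ consists of $2k$ backup links from $v$ to $w$.

The network $D$ arises from $D_0$ by adding a bundle from each non-exposed node $v\ne t$ of $D_0$ to $t$, and a bundle from $\tail(a)$ to $\tail(a')$ for each ordered pair of distinct arcs $a,a'$ of the same group. It has polynomial size, and its capacities are in $\{1,U\}$. Every group $\Gamma$ belongs to $\cuts$. Indeed, $\Gamma=\delta^+(W)$, where $W$ consists of the tails of $\Gamma$ and the middle nodes of the bundles between them.

\begin{lemma}\label{lem:no}
In the No case, every $k$-reroutable flow $x$ in $D$ satisfies
\[
 \val(x)\le\frac{\Delta}{(1-\varepsilon)\sum_i z_i}.
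\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a group, and let $S$ consist of all its arcs except one of capacity $1$. Every path meeting $\Gamma$ is counted in $x^S(\Gamma)$, at its first arc in $\Gamma$. By~\eqref{eq:nec}, these paths carry at most one unit in total.

Every flow-carrying path lies in $D_0$ and so defines a selection. If $\omega_1(q),\dots,\omega_m(q)$ are pairwise distinct, the path meets $\sum_i n_i$ different groups belonging to $q$. Altogether it meets at least $(1-\varepsilon)|Q|\sum_i n_i$ groups. There are $|Q||\Omega|N$ groups, so
\[
 \val(x)\,(1-\varepsilon)\,|Q|\sum_i n_i\le|Q||\Omega|N.\qedhere
\]
\end{proof}

\paragraph{Nested flows}
We call a flow in $D_0$ \emph{nested} if the following holds for every group $\{a_1,\dots,a_m\}$: we have $x(a_i)=z_i$ for all $i$, and every flow-carrying path that uses $a_i$ goes on to use $a_{i+1},\dots,a_m$, in this order. In particular, the paths meeting a group carry $z_m$ units in total.

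\begin{lemma}\label{lem:yes}
In the Yes case there is a nested flow of value $\Delta$.
\end{lemma}

\begin{proof}
Draw $\omega^*$ as in Lemma~\ref{lem:provers} and, independently, a uniform $\lambda\in\mathbb{Z}_N$. Follow the selection $(\omega^*,\dots,\omega^*)$, and in each block $B_i(q,\omega^*(q))$ use the segments with
\[
 g\in\{\lambda,\lambda+1,\dots,\lambda+n_i-1\}\subseteq\mathbb{Z}_N.
\]
Since $n_i$ divides $N$, this set contains one element of each residue class modulo $n_i$. We thus obtain a random $s$-$t$-path. Let $x(P)$ be $\Delta$ times the probability of $P$. The segment $L_i(q,\omega,g)$ is used with probability $n_i/(|\Omega|N)$, so it carries $z_i\le1$ units and the capacities are respected. The flow is nested because $n_1\le\dots\le n_m$.
\end{proof}

Reroutability of a nested flow can be checked one group at a time.

\begin{lemma}\label{lem:local}
Let $x$ be a nested flow and let $S$ be a set of at most $k$ arcs of $D$. Suppose that every group $\Gamma$ contains an arc $a_\Gamma\notin S$ with
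\begin{equation}\label{eq:local}
 x^S(S\cap\Gamma)+x^S(a_\Gamma)\le u(a_\Gamma).
\end{equation}
Then $x$ has a rerouting for $S$ in $D$. If \eqref{eq:local} holds with $x(a_\Gamma)$ in place of $x^S(a_\Gamma)$, then $x$ has a strict rerouting for $S$.
\end{lemma}

\begin{proof}
Flow interrupted at a non-exposed node takes the bundle to $t$. Flow interrupted at an arc of a group $\Gamma$ takes the bundle to $\tail(a_\Gamma)$, traverses $a_\Gamma$, and takes the bundle from $\head(a_\Gamma)$ to $t$ unless it has already arrived. By assumption, $a_\Gamma$ has enough capacity available. No arc carries more than one unit of $x$, so at most $k$ units are rerouted in total. Every bundle has at least $k$ intact links, none of which is used by $x$. Hence the bundles have enough capacity as well.
\end{proof}

\subsection{Reroutable and strictly reroutable flows}\label{sec:flowhard}

It remains to choose the loads and capacities. They mirror the extreme cases in the proofs of Lemmas~\ref{lem:strict} and~\ref{lem:rho}.

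\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For each problem we give parameters such that $\sum_i z_i>\alpha$ and every nested flow is feasible. We then choose $\varepsilon$ with $(1-\varepsilon)\sum_i z_i>\alpha$. By Lemma~\ref{lem:yes}, the optimum is at least $\Delta$ in the Yes case. By Lemma~\ref{lem:no}, which also covers strictly $k$-reroutable flows, it is less than $\Delta/\alpha$ in the No case. The theorem then follows from Lemma~\ref{lem:provers}.

\emph{Reroutable flows.} Let $\alpha<\rho(k,U)$. For $\tau\in(0,1)$ put
\[
 z_i:=\min\{\tau,\ i(U-\tau)\},\quad u_i:=U\quad(1\le i\le k),\qquad z_m:=\tau,\quad u_m:=1.
\]
The loads are positive and nondecreasing. By continuity, we can choose a rational $\tau$ with $\sum_i z_i>\alpha$.

Let $x$ be nested, let $|S|\le k$, and let $\Gamma=\{a_1,\dots,a_m\}$ be a group. Take $a_\Gamma:=a_j$, where $j$ is the smallest index with $a_j\notin S$. Only paths meeting $\Gamma$ contribute to the left-hand side of~\eqref{eq:local}, and they carry $\tau$ units in total. Each of them is counted at most once in each of the two terms. It is counted in both only if it passes $a_j$ and is first interrupted at a later arc of $\Gamma$.

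For $j=m$ this is impossible, so the left-hand side is at most $\tau\le u_m$. Let $j\le k$. A path counted twice uses $a_j$ and, if $j>1$, avoids $a_{j-1}\in S$. As $x$ is nested, such paths carry at most $z_j-z_{j-1}\le U-\tau$ units, where $z_0:=0$. So the left-hand side is at most $U=u_j$. By Lemma~\ref{lem:local}, $x$ is $k$-reroutable.

\emph{Strictly reroutable flows.} Let $\alpha<\sigma(k,U)$. Choose a rational $\tau$ with $1/2\le\tau\le U/2$, $\tau<1$, and $1+(k-1)\tau>\alpha$. Put
\[
 z_1:=1-\tau,\quad u_1:=1,\qquad z_i:=\tau,\quad u_i:=U\quad(2\le i\le m).
\]
Then $\sum_i z_i=1+(k-1)\tau$. Let $x$ be nested and let $|S|\le k$. Every group $\Gamma$ contains an arc $a_j\notin S$, and
\[
 x^S(S\cap\Gamma)+x(a_j)\le\tau+z_j\le u_j.
\]
By Lemma~\ref{lem:local}, $x$ is strictly $k$-reroutable.
\end{proof}

\subsection{Minimum R-cuts}\label{sec:rcut}

We recall the definition from \cite[Section~2.3]{MMO}. A \emph{$v$-$t$-cut} is a set of arcs meeting every $v$-$t$-path. An \emph{R-cut} consists of a set $R\subseteq A$ and, for each $a\in R$, a $\tail(a)$-$t$-cut $C_a$ containing $a$. Its capacity is
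\[
 u(F)+\sum_{a\in R}u(C_a\setminus\{a\}),
\]
where $F$ is a minimum $s$-$t$-cut in the digraph left after deleting $\bigcup_{a\in R}C_a$.

\begin{proof}[Proof of Theorem~\ref{thm:rcut}]
We use the construction with $k=1$, unit capacities, and $n=n_1=n_2=N=1$. Each block is then a single segment, and each group has two arcs. Let $\kappa$ be the minimum number of groups met by an $s$-$t$-path in $D_0$. In the Yes case $\kappa\le|Q|$, and in the No case $\kappa\ge2(1-\varepsilon)|Q|$.

Let $D_0^*$ be obtained by exchanging $\Ser$ and $\Par$ in~\eqref{eq:D0}, leaving the segments unchanged. By induction over the compositions, deleting a set of segments separates $s$ from $t$ in $D_0^*$ if and only if these segments contain an $s$-$t$-path of $D_0$. Let $D^*$ arise from $D_0^*$ by adding bundles by the same rule as before. It suffices to show that the minimum capacity of an R-cut in $D^*$ is $\kappa$.

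Take $\kappa$ groups whose deletion separates $s$ from $t$ in $D_0^*$. For each of these groups $\Gamma$, put one arc $a\in\Gamma$ into $R$ and set $C_a:=\Gamma$. Also put the second arc $a$ of every backup link into $R$, with $C_a:=\{a\}$. Deleting all sets $C_a$ leaves no $s$-$t$-path, so this R-cut has capacity $\kappa$.

Conversely, consider any R-cut. Say that a set of arcs \emph{touches} a group if it meets one of the two segments of that group. The set $F\cup\bigcup_{a\in R}C_a$ is an $s$-$t$-cut, so it touches at least $\kappa$ groups, and $F$ touches at most $|F|$ of them. We claim that each $C_a$ touches at most $|C_a|-1$ groups, which shows that the capacity is at least $\kappa$.

The claim is clear if $C_a$ contains an arc of a backup link. Otherwise $a$ lies in $D_0^*$ and there is no bundle from $\tail(a)$ to $t$, so $a$ is marked. Let $a'$ be the other arc of its group. There is a $\tail(a)$-$t$-path consisting of $a'$ and backup links, so $a'\in C_a$. Thus two arcs of $C_a$ touch the same group, and the claim follows.
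\end{proof}

\end{document}
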